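\documentclass{article}

\usepackage{amsmath,amssymb,stmaryrd,cmll,proof}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newenvironment{pf}{\par\noindent\textsc{Proof}. }{\hfill$\square$\par\smallbreak}

\newcommand{\ELL}{\ensuremath{\mathbf{ELL}}}
\newcommand{\Lev}{\ensuremath{\mathbf{L^3}}}
\newcommand{\mLev}{\ensuremath{\mathbf{mL^3}}}
\newcommand{\MELL}{\ensuremath{\mathbf{meLL}}}
\newcommand{\PA}{\ensuremath{\mathbf{PA}_2}}
\newcommand{\sysE}{\mathbf{E}}
\newcommand{\sysL}{\mathbf{L}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\lol}{\multimap}
\newcommand{\Let}[2]{\mathsf{let}\;\oc #1=#2\;\mathsf{in}\;}
\newcommand{\unf}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
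\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\newcommand{\cb}[1]{\mathsf{#1}}

\title{The Necessity of Stratification\\in Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Baillot and Mazza showed that a proof of linear logic normalizes in elementary time as soon as it can be stratified into levels. We prove a converse. Extend the untyped calculus of elementary affine logic with an arbitrary set of propositional principles. The extension keeps its elementary bound if and only if every principle is stratified; otherwise it either fails to normalize or represents all primitive recursive functions. This gap is optimal: the principle $\oc\oc A\lol\oc A$ yields a light logic which is not stratified, normalizes without types, supports a consistent naive set theory, and characterizes the primitive recursive functions. We also prove that linear logic by levels is maximal in its original typed and classical form. Adding to it any one non-stratified principle makes cut-free proofs grow as fast as any provably total function of second order arithmetic.
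\end{abstract}

\section*{Introduction}

\paragraph*{Light logics.} Cut-elimination in second order linear logic is as costly as normalization in system~F. A \emph{light logic} weakens the exponential modalities until this cost falls within a prescribed class. \citet{Girard98} obtained elementary linear logic (\ELL) by examining Russell's paradox. Both dereliction ($\oc A\lol A$) and digging ($\oc A\lol\oc\oc A$) turn the paradox into a proof with no normal form, and \ELL\ is what remains when the two are removed. Its elementary bound does not depend on formulas, so it holds for \emph{untyped} proofs. This is the reason why light logics tolerate unrestricted comprehension \citep{Girard98,Terui04}.

\paragraph*{Stratification.} The bound comes from an invariant: cut-elimination in \ELL\ never changes the number of boxes around a rule \citep{DanosJoinet}. \citet{BaillotMazza} discovered that boxes are inessential to this argument. It is enough that formulas can be given integer \emph{levels}, which change by one at each modality and agree across axioms, cuts and contractions. We call such proofs \emph{stratified}. They form \emph{linear logic by levels} (\Lev), a strict extension of \ELL\ with the same kind of bound.

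Baillot and Mazza were looking for the principles underlying light logics, and they ask how many proofs and programs are gained by their generalization. This leads to a basic question. Is their condition one sufficient condition among many, to be relaxed in its turn, or is it \emph{the} condition for elementary time?

Later work gave three other definitions of \Lev, of a geometric, interactive and semantic nature \citep{BMT}, none of them in terms of complexity. \citet{Perrinel} found path-based conditions which are sufficient for an individual proof to have an elementary or polynomial bound. \citet{RoversiVercelli} studied maximal polytime subsystems of a multimodal framework in which all proofs are stratified from the start. To our knowledge, necessity was known only for particular principles, such as the two considered by Girard.

\paragraph*{A converse to the elementary bound.} One proof may of course normalize quickly without being stratified. The question concerns logics, in which proofs may be freely composed. Call \emph{principle} any cut-free proof, with atomic axioms, of any propositional formula of intuitionistic affine logic with its full exponential. We add an arbitrary set of principles to the untyped calculus of elementary affine logic, and prove that the result has elementary complexity \emph{exactly} when all the principles are stratified. Thus there is a greatest elementary extension by principles, and it consists of the principles of \Lev. Levels can be recovered from elementary logic and a complexity bound alone.

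The proof is a separation argument in the tradition of \citet{Bohm}. From a violation of stratification, however deeply it is buried in a higher order proof, an elementary context extracts a combinator which changes the number of boxes around its argument. If the combinator adds boxes, normalization fails. If it removes boxes, every primitive recursive function can be programmed.

\paragraph*{A light logic without stratification.} One might expect the second case to be paradoxical too. It need not be. Elementary affine logic with the principle $\oc\oc A\lol\oc A$ normalizes without types, and represents precisely the primitive recursive functions. Its naive set theory is consistent. Hence stratification is necessary for the elementary bound, but not for avoiding Russell's paradox. Primitive recursion was previously characterized in untyped proof nets by \citet{DLRV}, by restricting the reduction rules; here reduction is unrestricted, and the bound comes from the logic.

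\paragraph*{Above linear logic by levels.} No such intermediate system exists if we start from \Lev\ itself. We prove this for Baillot and Mazza's own system of second order classical proof nets. After the addition of any non-stratified principle, typed proofs have cut-free forms as large as any provably total function of second order arithmetic (\PA). The growth rate jumps from elementary to that of full linear logic.

\paragraph*{Plan of the paper.} Sect.~\ref{sect:Calculus} presents the term calculus and the known elementary bound. Sect.~\ref{sect:Extensions} defines principles and the systems they generate. Sect.~\ref{sect:Necessity} proves the necessity of stratification (Theorems~\ref{th:Necessity} and~\ref{th:Characterization}). Sect.~\ref{sect:PR} is devoted to the primitive recursive system (Theorem~\ref{th:PR}), and Sect.~\ref{sect:Max} to maximality in the typed classical setting (Theorem~\ref{th:Max}). Sect.~\ref{sect:Conclusions} discusses the scope of the results and some open problems.

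\section{Affine Logic, Depths and Levels}
\label{sect:Calculus}

\subsection{Terms and values}
We use \emph{linear} variables $x,y,z,\ldots$, \emph{exponential} variables $a,b,c,\ldots$, and constants $\kappa$. \emph{Terms} are given by
\[
t,u,v::=x\mid a\mid\kappa\mid\lambda x.t\mid tu\mid\oc t\mid\Let{a}{u}t .
\]
A term $\oc t$ is a \emph{box}. We require that each linear variable occur at most once (bound variables being renamed apart), and that no box have a free linear variable. A \emph{program} is a closed term without constants. The size of $t$ is written $|t|$.

These are the untyped proofs of intuitionistic affine logic with $\lol$ and an unrestricted $\oc$. A box is a promotion, an occurrence of $a$ is a dereliction, and $\mathsf{let}$ is a cut against the contraction of these occurrences.

To describe results, we undo the sharing expressed by $\mathsf{let}$. \emph{Expressions} are $\lambda$-terms, with no restriction on variables, extended with constants and two unary operators $\oc M$ and $\flat M$, as in the box/unbox calculi of \citet{DaviesPfenning}. Both operators bind more tightly than application. The reduction rules are
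\[
(\lambda x.M)N\to M[N/x],\qquad\qquad\flat\oc M\to M .
\]
They are orthogonal, hence confluent \citep{KOR}. We write $M=N$ for convertibility.

\begin{defn}[Unfolding, value]
The \emph{unfolding} $\unf t$ of a term is the expression defined by $\unf{\Let{a}{u}t}=\unf t[\flat\unf u/a]$, and homomorphically on the other constructs. The \emph{value} of $t$ is the normal form of $\unf t$, if it exists.
\end{defn}

A normal expression of the form $\flat M$ is called \emph{inert}. The following observation will be used twice.
\begin{itemize}
\item[$(*)$] Substituting inert expressions for variables or constants in a normal expression gives a normal expression. It is an abstraction, or a box, only if the original expression was one.
\end{itemize}

The numeral $\num n$ is the program $\lambda y.\Let{a}{y}\oc(\lambda x.a(\cdots(ax)))$, with $n$ occurrences of $a$. We use the same notation for its unfolding. A program $t$ \emph{represents} $f:\mathbb N^r\to\mathbb N$ if there is $k$ such that $\unf t\,\num{n_1}\cdots\num{n_r}=\oc^k\,\num{f(n_1,\ldots,n_r)}$ for all $n_1,\ldots,n_r$.

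\subsection{Elementary and stratified terms}
\begin{defn}[Elementary term]
\label{def:Elem}
A closed term is \emph{elementary} if, for each subterm $\Let{a}{u}t$, every occurrence of $a$ lies in exactly one box of $t$.
\end{defn}

\begin{defn}[Indexing, stratified term]
An \emph{indexing} of a closed term gives an integer \emph{level} to each occurrence of a subterm, in such a way that:
\begin{itemize}
\item $\lambda x.t$, its body $t$, and the occurrence of $x$ (if any) have the same level;
\item $tu$, $t$ and $u$ have the same level;
\item if $\oc t$ has level $i$, then $t$ has level $i+1$;
\item $\Let{a}{u}t$ has the level of $t$, and if $u$ has level $j$, then all occurrences of $a$ have level $j+1$.
\end{itemize}
A term is \emph{stratified} if it has an indexing.
\end{defn}

Elementary terms are the untyped proofs of elementary affine logic. Stratified terms are the untyped intuitionistic proofs of \Lev, with free weakening and without the paragraph modality, which is not needed for elementary time. An elementary term is stratified: take as level the number of enclosing boxes. An indexing remains an indexing when the same integer is added to all levels.

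\subsection{The elementary bound}
The next result is due to \citet{BaillotMazza}. We adapt their level-by-level argument to terms.

\begin{prop}
\label{prop:Bound}
If $t$ is a stratified program, then $t\,\num n$ has a value, which can be computed in time elementary in $n$.
\end{prop}
\begin{pf}
Let $L$ range over contexts $\Let{a_1}{u_1}\cdots\Let{a_k}{u_k}[\cdot]$ with $k\geq0$. Every term is uniquely of the form $L[v]$ where $v$ is not a $\mathsf{let}$; we call $v$ its \emph{core}. Consider the following steps, applicable anywhere in a term:
\[
L[\lambda x.v]\,u\to_\beta L[v[u/x]],\qquad
\Let{a}{L[\oc u]}v\to_\oc L[v[u/a]] .
\]
They preserve the conditions on linear variables, and they preserve the unfolding up to convertibility. They also preserve indexings: all subterms keep their levels, except that the nodes of $L$ take the level of their new body.

The level of a redex is that of the displayed abstraction or box. A redex is created only when the core of a function, or of a term bound by $\mathsf{let}$, is replaced. In a $\beta$-step of level $j$ the replaced core is $x$ or the contracted application, so the new redex has level $j$. In a $\oc$-step of level $j$ it is $a$, so the new redex has level $j+1$.

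Take a term of size $m$ with no redex of level less than $j$. First contract $\beta$-redexes of level $j$ as long as possible; each step decreases the size. Then contract the $\oc$-redexes of level $j$, always choosing one with a smallest box. This box contains no redex of level $j$. Hence the step decreases the number of redexes of level $j$, and it at most squares the size. After at most $2m$ steps we have a term of size at most $m^{2^m}$ with no redex of level $\leq j$.

The term $t\,\num n$ has an indexing with values in an interval independent of $n$. So a fixed number of these rounds leads, in elementary time, to a term $t'$ without redexes. By induction on $t'$, using $(*)$, the expression $\unf{t'}$ is normal, and is an abstraction or a box only if the core of $t'$ is. Its size is at most $2^{|t'|}$.
\end{pf}

The two steps above are the term form of cut-elimination in proof nets. The last paragraph of the proof applies to any term which they normalize, stratified or not. Our lower bounds on values therefore apply, up to one exponential, to cut-elimination with sharing.

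\section{Extensions of Elementary Logic}
\label{sect:Extensions}

\subsection{Systems}
Let $\cP$ be a set of programs. We write $\sysE[\cP]$ for the set of programs obtained from elementary terms by replacing their constants with members of $\cP$. We define $\sysL[\cP]$ in the same way from stratified terms, and put $\sysL=\sysL[\emptyset]$.

\begin{defn}[System]
A \emph{system} is a set $\cS$ of programs such that $\sysE[\cS]=\cS$. It is \emph{normalizing} if all its programs have a value. It has \emph{elementary complexity} if, for each $t\in\cS$, the value of $t\,\num n$ exists and can be computed in time elementary in $n$. An expression $F$ is \emph{definable} in $\cS$ if $F=\unf t$ for some $t\in\cS$.
\end{defn}

In other words, a system is any class of proofs closed under the rules of elementary affine logic. Elementary terms are stable under substitution for constants, and so are stratified terms. Therefore $\sysE[\cP]$ and $\sysL[\cP]$ are systems, and $\sysE[\cP]\subseteq\sysL$ whenever $\cP\subseteq\sysL$. By Proposition~\ref{prop:Bound}, $\sysL$ has elementary complexity.

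We write $z^\circ$ for $\oc\flat z$. Note that $M^\circ=M$ when $M$ is a box.

\begin{lem}
\label{lemma:Comb}
The following hold in every system.
\begin{enumerate}
\item A closed expression built from variables and definable expressions by abstraction and application, using each variable at most once, is definable.
\item If $F$ is definable, so is $\lambda z.F\,z^\circ\cdots z^\circ$.
\item If $F$ is definable and $m,r\geq0$, so is
\[F^{(m)}=\lambda z_1\ldots z_r.\,\oc^m(F\ \flat^mz_1\cdots\flat^mz_r).\]
\end{enumerate}
\end{lem}
\begin{pf}
The first point is immediate. The second uses the elementary term $\lambda z.\Let{a}{z}\kappa\,\oc a\cdots\oc a$. For the third, use $m$ times the elementary term
\[\lambda z_1\ldots z_r.\Let{a_1}{z_1}\cdots\Let{a_r}{z_r}\oc(\kappa\,a_1\cdots a_r).\]
\end{pf}

The arity $r$ of $F^{(m)}$ will always be the number of displayed arguments. The case $r=0$ says that $\oc^mF$ is definable. We shall use the identity $\cb I$, the pairs $\pair MN=\lambda y.yMN$ with their projections $\cb p_1,\cb p_2$, and the lifted pairs
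\[\pair MN_m=\oc^m\pair{\flat^mM}{\flat^mN}.\]
All these operations are definable in every system.

\subsection{Principles}
Formulas are given by $A,B,C::=X\mid A\lol B\mid\oc A$. Table~\ref{tab:Rules} contains the usual bidirectional typing rules for long normal forms. The superscripts impose no constraint, because $i$ and $j$ are unrelated in the axiom rule. In a derivation of $\vdash N\Leftarrow A^0$, every formula is an occurrence of a subformula of $A$, and its superscript is the number of modalities in whose scope it lies.

\begin{table}[t]
\[
\infer[\mbox{\scriptsize Variable}]{\Gamma,x:B^i\vdash x\Rightarrow B^i}{}
\qquad
\infer[\mbox{\scriptsize Axiom}]{\Gamma\vdash E\Leftarrow X^i}{\Gamma\vdash E\Rightarrow X^j}
\]
\[
\infer{\Gamma\vdash EN\Rightarrow C^i}{\Gamma\vdash E\Rightarrow(B\lol C)^i&\Gamma\vdash N\Leftarrow B^i}
\qquad
\infer{\Gamma\vdash\lambda x.N\Leftarrow(B\lol C)^i}{\Gamma,x:B^i\vdash N\Leftarrow C^i}
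\]
\[
\infer[\mbox{\scriptsize Flat}]{\Gamma\vdash\flat E\Rightarrow B^{j+1}}{\Gamma\vdash E\Rightarrow(\oc B)^j}
\qquad
\infer{\Gamma\vdash\oc N\Leftarrow(\oc B)^i}{\Gamma\vdash N\Leftarrow B^{i+1}}
\]
\[
\infer[\mbox{\scriptsize Let ($a$ free in $N$)}]{\Gamma\vdash\Let{a}{E}N\Leftarrow C^i}{\Gamma\vdash E\Rightarrow(\oc B)^j&\Gamma,a:B^{j+1}\vdash N\Leftarrow C^i}
\]
\caption{Long normal forms. The Variable rule applies to both sorts of variables. Flat is used only for expressions, and Let only for terms.}
\label{tab:Rules}
\end{table}

\begin{defn}[Principle, gap]
A \emph{principle} is a program $p$ together with a derivation of $\vdash p\Leftarrow A^0$, for some formula $A$. The \emph{gap} of an instance of the axiom rule is the integer $i-j$. A principle is \emph{balanced} if all its gaps are zero.
\end{defn}

Every cut-free sequent proof with atomic axioms yields a principle, once the bindings of unused exponential variables have been erased. The proofs of dereliction and digging have gaps $-1$ and $1$. The principle
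\[
\lambda x.\Let{a}{x}\oc\oc(\lambda y.\Let{b}{y}\Let{c}{a\,\oc\oc b}c)
\]
of type $\oc(\oc\oc X\lol\oc Y)\lol\oc\oc(\oc X\lol Y)$ is balanced, but is not an elementary term.

\begin{lem}
\label{lemma:Gaps}
Let $p$ be a principle of type $A$. If $p$ is balanced, then it is stratified. If it is not, there is a derivation of $\vdash\unf p\Leftarrow A^0$ without the Let rule which has a non-zero gap.
\end{lem}
\begin{pf}
In the first case the superscripts form an indexing. In the second, eliminate each Let rule by substituting the derivation of $\flat E\Rightarrow B^{j+1}$ for the Variable rules of $a$. Since $a$ does occur, every axiom has at least one copy in the result, with the same gap.
\end{pf}

\section{Stratification is Necessary}
\label{sect:Necessity}

\subsection{Shifts}
A \emph{shift} is an expression $\sigma_{k,l}=\lambda z.\oc^k\flat^lz$ with $k\neq l$. It satisfies
\[\sigma_{k,l}(\oc^hM)=\oc^{h+k-l}M\qquad\mbox{for all }h\geq l.\]
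The first lemma is a form of Girard's observations on digging and dereliction.

\begin{lem}
\label{lemma:Diverge}
If $\sigma_{k,l}$ is definable in a system $\cS$, with $k>l$ or $k=0$, then $\cS$ is not normalizing.
\end{lem}
\begin{pf}
Suppose $k>l$, and let $h\geq l$ be a positive multiple of $k-l$. Composing the shift with itself, we get a definable $\tau$ such that $\tau(\oc^hM)=\oc^{2h}M$. Put
\[\Delta=\lambda z.(\lambda xy.xy)^{(h)}\,z^\circ\,(\tau z^\circ),\qquad\Omega=\Delta(\oc^h\Delta).\]
Then $\Omega$ is definable and $\Omega=\oc^h\Omega$. If $\Omega$ had a normal form $N$, then $\oc^hN$ would be a second one, contradicting confluence.

If $k=0$, then $l\geq1$. Put $\Delta=\lambda zy.y(\sigma_{0,l}\,z^\circ z^\circ)$ and $\Omega=\Delta(\oc^l\Delta)$. Now $\Omega=\lambda y.y\,\Omega$, and we conclude in the same way.
\end{pf}

\begin{lem}
\label{lemma:PR}
If $\sigma_{k,l}$ is definable in a system $\cS$, with $1\leq k<l$, then $\cS$ represents every primitive recursive function.
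\end{lem}
\begin{pf}
Write $[n]_h$ for $\oc^h\num n$. The standard definable expressions
\begin{align*}
\cb{succ}&=\lambda ny.(\lambda uvx.u(vx))^{(1)}\,y^\circ\,(n\,y^\circ),\\
\cb{coer}&=\lambda n.(\lambda u.u\,\num0)^{(1)}\,(n\ \oc\cb{succ})
\end{align*}
satisfy $\cb{succ}\,\num n=\num{n+1}$ and $\cb{coer}^{(h)}[n]_h=[n]_{h+1}$. For all $h\geq0$ and $h'\geq k$ there is therefore a definable \emph{conversion} sending each $[n]_h$ to $[n]_{h'}$. Indeed, we may add boxes until their number is $h'+q(l-k)$ for some $q\geq 0$, and then apply the shift $q$ times.

It is enough to find, for each primitive recursive $f$, a definable $F$ such that $F[n_1]_k\cdots[n_r]_k=[f(n_1,\ldots,n_r)]_k$. Zero and projections are immediate, and the successor is $\cb{succ}^{(k)}$. Since $k\geq1$, arguments may be duplicated by Lemma~\ref{lemma:Comb}, which gives closure under composition.

Let $f(0,\vec m)=f_0(\vec m)$ and $f(n+1,\vec m)=f_1(n,f(n,\vec m),\vec m)$, and consider the tuples $\Sigma_n=\lambda y.y\,[n]_k\,[f(n,\vec m)]_k\,[\vec m]_k$. From the expressions for $f_0$ and $f_1$, Lemma~\ref{lemma:Comb} gives definable expressions, independent of $n$ and $\vec m$, such that
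\[
\cb{init}\,[\vec m]_k=\Sigma_0,\qquad\cb{step}\,\Sigma_n=\Sigma_{n+1},\qquad\cb{out}\,\Sigma_n=[f(n,\vec m)]_k .
\]
Put $G=\lambda u\vec y.\cb{out}(u(\cb{init}\,\vec y))$ and $J=\lambda n\vec y.G^{(1)}\,(n\ \oc\cb{step})\,\vec y$. We have $J\,\num n\,[\vec m]_{k+1}=[f(n,\vec m)]_{k+1}$, and so
\[J^{(k)}\,[n]_k\,[\vec m]_{2k+1}=[f(n,\vec m)]_{2k+1}.\]
We obtain $F$ by composing $J^{(k)}$ with conversions.
\end{pf}

\subsection{Extracting a shift}
We now come to the main step. We must carry a datum from the root of a principle to an unbalanced axiom and back, using only elementary contexts. The same variable may occur several times along the way, and different arguments may have to be followed at different occurrences. Moreover, an elementary context cannot move information out of a box in order to tell these occurrences apart.

We therefore make no choice along the way. We rebuild the whole syntax tree of the principle, as nested pairs, under a large number $H$ of boxes, and select a branch afterwards. The tree is built by two families of expressions indexed by formulas, modeled on the reification and reflection maps of \citet{BergerSchwichtenberg}. A pair which crosses an unbalanced axiom arrives with the wrong number of boxes. So at each axiom we record two readings of the pair: one for gap zero, and one for the gap we are looking for. Inappropriate readings are meaningless, but they are discarded by the final selection.

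\begin{lem}[Extraction]
\label{lemma:Extract}
Let $p$ be an unbalanced principle, and $\cS$ a system in which $\unf p$ is definable. Then a shift $\sigma_{k,l}$ with $k,l\geq1$ is definable in $\cS$.
\end{lem}
\begin{pf}
Take the derivation of $\vdash\unf p\Leftarrow A^0$ given by Lemma~\ref{lemma:Gaps}. Choose an axiom of gap $\delta\neq0$ such that all axioms between it and the root have gap zero. Let $H$ be greater than $|\delta|$ plus the maximal nesting of modalities in $A$.

For each subformula $B$ occurring under $i$ modalities in $A$, we define closed expressions $R^i_B$ and $U^i_B$ by induction on $B$. Throughout the proof $m$ stands for $H-i$, so that $m\geq1$ and $m+\delta\geq1$.
\begin{align*}
R^i_X&=\lambda ev.\,\pair{v^\circ}{\cb p_1^{(m+\delta)}v^\circ}_m\\
R^i_{B\lol C}&=\lambda ev.\,R^i_C\,e^\circ\,(v\,(U^i_B\,e^\circ e^\circ))\\
R^i_{\oc B}&=\lambda ev.\,\oc(R^{i+1}_B\ \flat e\ \flat v)\\[1ex]
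U^i_X&=\lambda ew.\,\pair ew_m\\
U^i_{B\lol C}&=\lambda ewv.\,U^i_C\,e^\circ\,\pair{w}{R^i_B\,e^\circ\,v}_m\\
U^i_{\oc B}&=\lambda ew.\,\oc(U^{i+1}_B\ \flat e\ \flat w)
\end{align*}
By Lemma~\ref{lemma:Comb}, they are definable in every system.

Let $z$ be a fresh variable, and put $D=\flat^Hz$ and $e_i=\oc^{H-i}D$. Note that $e_i^\circ=e_i$ and $\flat e_i=e_{i+1}$. To the judgments $E\Rightarrow B^i$ and $N\Leftarrow B^i$ of the derivation we attach expressions $\dn E$ and $\up N$:
\[
\dn x=D,\qquad\dn{EN}=\pair{\dn E}{\up N},\qquad\dn{\flat E}=\dn E,
\]
\[
\up{\lambda x.N}=\up N,\qquad\up{\oc N}=\up N .
\]
For an axiom with premise $E\Rightarrow X^j$ and conclusion $E\Leftarrow X^i$, we put
\[
\up E=\pair{\flat^mW}{\flat^m(\cb p_1^{(m+\delta)}W)},\qquad\mbox{where }W=\oc^{H-j}\pair D{\dn E}.
\]
Let $\theta$ substitute $U^j_C\,e_j\,e_j$ for each variable $x:C^j$ in the context of a judgment. We claim that
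\begin{align}
E\theta&=U^i_B\,e_i\,(\oc^m\dn E)&&\mbox{if }E\Rightarrow B^i,\label{eq:U}\\
R^i_B\,e_i\,(N\theta)&=\oc^m\up N&&\mbox{if }N\Leftarrow B^i.\label{eq:R}
\end{align}
The proof is by simultaneous induction on the derivation.
\begin{itemize}
\item For a variable, (\ref{eq:U}) is the definition of $\theta$, since $\oc^m\dn x=e_i$.
\item For an application, the induction hypotheses give
\[(EN)\theta=U^i_C\,e_i\,\pair{\oc^m\dn E}{R^i_B\,e_i\,(N\theta)}_m=U^i_C\,e_i\,(\oc^m\pair{\dn E}{\up N}).\]
\item For a Flat rule with premise $E\Rightarrow(\oc B)^i$, we have
\[(\flat E)\theta=\flat(U^i_{\oc B}\,e_i\,(\oc^m\dn E))=U^{i+1}_B\,e_{i+1}\,(\oc^{m-1}\dn E).\]
\item For an abstraction, $R^i_{B\lol C}\,e_i\,((\lambda x.N)\theta)=R^i_C\,e_i\,(N\theta)$, where on the right $\theta$ also substitutes for $x:B^i$. This is $\oc^m\up N$.
\item For a box, $R^i_{\oc B}\,e_i\,(\oc N\theta)=\oc(R^{i+1}_B\,e_{i+1}\,(N\theta))=\oc^m\up N$.
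\item For an axiom, (\ref{eq:U}) gives $E\theta=W$. This is a box, so $R^i_X\,e_i\,W=\oc^m\up E$.
\end{itemize}

At an axiom of gap zero we have $H-j=m$, hence $\cb p_2(\cb p_1\up E)=\dn E$. From $\dn E$, further projections give $\up N$ for any argument $N$ of the head variable of $E$. At the chosen axiom we have $H-j=m+\delta$, hence $\cb p_2\up E=\flat^m\oc^{m+\delta}D$. Following the branch from the root to the chosen axiom, we thus find a composite $\Pi$ of projections such that
\[\Pi\,\up{\unf p}=\flat^m\oc^{m+\delta}D,\]
where $m$ is the value at that axiom. Finally $e_0=\cb I^{(H)}z$, so (\ref{eq:R}) at the root yields
\[
\lambda z.\,\Pi^{(H)}\big(R^0_A\,(\cb I^{(H)}z)\,\unf p\big)=\lambda z.\,\oc^H\flat^m\oc^{m+\delta}\flat^Hz .
\]
The left-hand side is definable in $\cS$. The right-hand side is $\sigma_{H+\delta,H}$ if $\delta>0$, and $\sigma_{H,H-\delta}$ if $\delta<0$.
\end{pf}

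\subsection{Characterization of elementary complexity}
Lemmas~\ref{lemma:Diverge}, \ref{lemma:PR} and~\ref{lemma:Extract} together give the following result, which applies to every system, however it is presented.

\begin{thm}[Necessity of stratification]
\label{th:Necessity}
Let $\cS$ be a system in which the unfolding of an unbalanced principle is definable. Then $\cS$ is not normalizing, or it represents every primitive recursive function.
\end{thm}

\begin{thm}[Characterization]
\label{th:Characterization}
For any set $\cP$ of principles, the following are equivalent:
\begin{enumerate}
\item every principle of $\cP$ is balanced;
\item every principle of $\cP$ is stratified;
\item $\sysE[\cP]$ has elementary complexity;
\item $\sysE[\cP]$ is normalizing and represents only elementary functions.
\end{enumerate}
Moreover, a principle belongs to some system of elementary complexity if and only if it belongs to $\sysL$.
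\end{thm}
\begin{pf}
Lemma~\ref{lemma:Gaps} gives $1\Rightarrow2$. Proposition~\ref{prop:Bound}, whose proof applies to any fixed number of numerals, gives $2\Rightarrow3$ and $2\Rightarrow4$. If 1 fails, Theorem~\ref{th:Necessity} gives a program $t$ without a value, or a program representing a unary function of non-elementary growth. Either one refutes both 3 and 4; for 3, in the first case, consider $(\lambda x.t)\,\num0$. The last assertion follows in the same way.
\end{pf}

If the base system is $\sysL$, normalization is always lost.

\begin{cor}
\label{cor:Max}
If the principle $p$ is not stratified, then $\sysL[p]$ is not normalizing.
\end{cor}
\begin{pf}
By Lemma~\ref{lemma:Extract}, some $\sigma_{k,l}$ with $k,l\geq1$ is definable. By Lemma~\ref{lemma:Diverge} we may assume $d=l-k>0$. Consider the term
\begin{align*}
\lambda x.\,&\Let{a_1}{x}\Let{a_2}{a_1}\cdots\Let{a_d}{a_{d-1}}\\
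&\Let{b_1}{\kappa\,(\oc^la_d)}\Let{b_2}{b_1}\cdots\Let{b_k}{b_{k-1}}b_k .
\end{align*}
It is stratified: give level $0$ to $x$, level $h$ to $a_h$, level $-k$ to $\kappa$, and level $h-k$ to $b_h$. Replacing $\kappa$ with the shift, we define $\lambda x.\flat^k(\sigma_{k,l}(\oc^l\flat^dx))=\sigma_{0,d}$. Lemma~\ref{lemma:Diverge} applies again.
\end{pf}

\section{A Light Logic for Primitive Recursion}
\label{sect:PR}
We now show that Theorem~\ref{th:Necessity} cannot be improved. Let $\mu$ be the principle
\[\lambda x.\Let{a}{x}\Let{b}{a}\oc b\]
of type $\oc\oc X\lol\oc X$. In modal logic this formula is the axiom of \emph{density}. The gap of $\mu$ is $-1$, and $\unf\mu=\sigma_{1,2}$.

In $\sysE[\mu]$, a computation outside all boxes may have to wait for the result of a computation inside a box. Normalization in a fixed number of rounds is thus impossible. However, no subterm is ever released from its last box. The part of a term lying outside all boxes is therefore consumed step by step, and each step calls at most for the normalization of shallower terms.

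\subsection{Dense terms}
Add to the syntax of terms a binder $\Let{\oc a}{u}t$, whose unfolding is $\unf t[\flat\flat\unf u/a]$. A closed term of this syntax, possibly with constants, is \emph{dense} if both kinds of $\mathsf{let}$ satisfy the condition of Definition~\ref{def:Elem}. The term $\lambda x.\Let{\oc a}{x}\oc a$ is dense and has the same unfolding as $\mu$. Hence every program of $\sysE[\mu]$ has the same unfolding as a dense term.

The \emph{depth} of a term is the maximal nesting of its boxes. Its \emph{width} is the number of nodes not lying inside a box, an outermost box counting as one node. An \emph{inert substitution} replaces finitely many constants with closed inert expressions. By $(*)$, inert substitutions preserve normal forms and are closed under composition.

\begin{lem}
\label{lemma:Eval}
There is a procedure which, given a dense term $t$, returns a triple $(N,u,\rho)$ such that:
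\begin{enumerate}
\item $N$ is the value of $t$;
\item $u$ is a dense term, which is a constant or has smaller depth than $t$;
\item $\rho$ is an inert substitution on fresh constants, and $\flat\unf t=\unf u\rho$.
\end{enumerate}
For each $d$, its restriction to terms of depth at most $d$ is primitive recursive.
\end{lem}
\begin{pf}
The procedure is defined by recursion on the pair (depth, width), ordered lexicographically. Write $t=t_0t_1\cdots t_r$, where $t_0$ is not an application. All the $t_i$ are closed and dense. There are four cases.

\smallskip\noindent\emph{Case 1: $t_0=\lambda x.v$ and $r\geq1$.} Let $t'=v[t_1/x]\,t_2\cdots t_r$. The variable $x$ occurs at most once, and outside all boxes. So $t'$ is dense, its depth is no greater than that of $t$, and its width is smaller. As $\unf t=\unf{t'}$, we return the triple of $t'$.

\smallskip\noindent\emph{Case 2: $t_0$ is $\Let{a}{v}v'$ or $\Let{\oc a}{v}v'$.} The term $v$ has smaller width than $t$, and a call on it gives $\flat\unf v=\unf{u_1}\rho_1$. For the first binder, put $(u_0,\rho_0)=(u_1,\rho_1)$. For the second, we also call the procedure on $u_1$, which is allowed by condition~2. This gives $\flat\unf{u_1}=\unf{u_2}\rho_2$, hence $\flat\flat\unf v=\unf{u_2}\rho_2\rho_1$, and we put $(u_0,\rho_0)=(u_2,\rho_2\rho_1)$.

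In both cases $u_0$ is a constant or has smaller depth than $t$, and
\[\unf t=\unf{t'}\rho_0,\qquad\mbox{where }t'=v'[u_0/a]\,t_1\cdots t_r .\]
Every occurrence of $a$ lies in exactly one box. Therefore $t'$ is dense, its depth is no greater than that of $t$, and its width is smaller. If $(N,u,\rho)$ is the triple of $t'$, we return $(N\rho_0,u,\rho\rho_0)$.

\smallskip\noindent\emph{Case 3: $t=\oc v$.} The term $v$ is dense and has smaller depth. If $N$ is its value, we return $\oc N$, $v$, and the empty substitution.

\smallskip\noindent\emph{Case 4: none of the above.} If $t=\lambda x.v$, we compute the value of $v[\kappa/x]$ for a fresh $\kappa$, and abstract $\kappa$ to obtain $N$. If $t$ is a constant, then $N=t$. Otherwise $r\geq1$ and $t_0$ is a constant or a box, and $N$ is the application of the values of $t_0,\ldots,t_r$. All these calls are on terms of smaller width and no greater depth. In each situation $N$ is not a box, so $\flat N$ is inert. We return $(N,\kappa',[\flat N/\kappa'])$ for a fresh $\kappa'$.

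\smallskip
The last assertion is proved by induction on $d$. Consider a run on a term of depth $d$ and width $w$, and regard calls on terms of smaller depth as single operations. The remaining calls form a tree whose height and branching are at most $w$. The run thus consists of an elementary number of operations. Each is a syntactic manipulation or a call at smaller depth, applied to data already produced, and is primitive recursive by the induction hypothesis. The sizes of all data, and the total time, are then bounded by an elementary number of iterations of one primitive recursive function.
\end{pf}

\subsection{Characterization of the primitive recursive functions}
\begin{thm}[Primitive recursion]
\label{th:PR}
The system $\sysE[\mu]$ is normalizing. For each of its programs $t$, the value of $t\,\num{n_1}\cdots\num{n_r}$ is a primitive recursive function of $n_1,\ldots,n_r$. The functions it represents are exactly the primitive recursive ones.
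\end{thm}
\begin{pf}
All numerals have depth $1$, so the first two assertions follow from Lemma~\ref{lemma:Eval}. The third follows from the second and Lemma~\ref{lemma:PR}.
\end{pf}

By Corollary~\ref{cor:Max}, the normalizing systems $\sysL$ and $\sysE[\mu]$ cannot be merged into $\sysL[\mu]$ without losing normalization. We also obtain a complete picture for the simplest modal laws.

\begin{cor}
Let $l\geq1$, and let $p$ be the principle of type $\oc^lX\lol\oc^kX$ with unfolding $\lambda z.\oc^k\flat^lz$. If $k=l$, then $\sysE[p]$ has elementary complexity. If $1\leq k<l$, it is normalizing and represents exactly the primitive recursive functions. In all other cases it is not normalizing.
\end{cor}
\begin{pf}
If $1\leq k<l$, then $\sigma_{k,l}$ is the composite of $l-k$ copies of $\sigma_{1,2}^{(k-1)}$, so it is definable in $\sysE[\mu]$. Now apply Theorems~\ref{th:Characterization} and~\ref{th:PR}, and Lemmas~\ref{lemma:Diverge} and~\ref{lemma:PR}.
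\end{pf}

As in \citet{Girard98} and \citet{Terui04}, untyped normalization yields a consistent naive set theory. Its formulas are built from atoms $s\in s'$ by $\lol$, $\oc$ and first order $\forall$, where $s,s'$ are variables or set terms $\{x\mid A\}$. They are identified modulo the confluent rule $s\in\{x\mid A\}\to A[s/x]$.

\begin{cor}
Naive set theory over elementary affine logic remains consistent when the scheme $\oc\oc A\lol\oc A$ is added: it does not prove $x\in y$.
\end{cor}
\begin{pf}
A proof is decorated by a program $t$ of $\sysE[\mu]$, if we read the introduction of $\forall$ as a vacuous abstraction and its elimination as an application to $\cb I$. The expression $\unf t$ describes a natural deduction derivation of the same formula, with $\oc M$ and $\flat M$ as the introduction and elimination of the modality. By confluence of the rule on formulas, two identified compound formulas have the same main connective and identified components. Hence each reduction of the expression is a detour conversion of the derivation. By Theorem~\ref{th:PR}, a provable formula has a closed derivation without detours. Such a derivation ends with an introduction rule, so its conclusion is not $x\in y$.
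\end{pf}

\section{Maximality in Second Order Linear Logic}
\label{sect:Max}
The contexts used in Lemma~\ref{lemma:Extract} are untyped and affine. We now show that the maximality of \Lev\ owes nothing to these features. We work in the system \mLev\ of \citet{BaillotMazza}.

\subsection{Adding a principle to \mLev}
Let \MELL\ be second order multiplicative exponential linear logic with a self-dual modality $\S$. As in that paper, it includes the mix rule and the daimon, which derives the empty sequent. Cut-elimination on its proof nets is confluent and strongly normalizing \citep{Girard87,PaganiTortora}, with $\S$ behaving as a vacuous quantifier. In this section two derivations are called equal if their proof nets have the same cut-free form.

In the sequent calculus of \mLev, every formula carries an integer level. The formulas active in an axiom, cut, multiplicative, quantifier or contraction rule all have the same level. Weakening is allowed at any level, and the modal rules are
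\[
\infer{\vdash\wn\Gamma,(\oc B)^i}{\vdash\wn\Gamma,B^{i+1}}\qquad
\infer{\vdash\Gamma,(\wn B)^i}{\vdash\Gamma,B^{i+1}}\qquad
\infer{\vdash\Gamma,(\S B)^i}{\vdash\Gamma,B^{i+1}}
\]
with no constraint on the levels of the context. A derivation is \emph{proper} if all its conclusions have the same level. The proof nets of \mLev\ are those of proper derivations.

Fix a cut-free proof net $\pi$ of \MELL, with atomic axioms and one quantifier-free conclusion $A$, which is not in \mLev. Several conclusions can always be joined by $\parr$.

\begin{defn}
The system $\mLev[\pi]$ extends the calculus of \mLev\ with the axioms $\vdash(A\theta)^i$, for all levels $i$ and all substitutions $\theta$ of formulas for variables. Such an axiom stands for the proof net $\pi\theta$.
\end{defn}

In a cut-free derivation of $\pi$, give to each formula the number of modalities in whose scope it lies in $A$. These levels satisfy all rules except possibly axioms. Since $\pi$ is not in \mLev, some axiom joins an occurrence $\alpha$ of $X$ to an occurrence $\beta$ of $X^\perp$ with numbers $i_\alpha\neq i_\beta$. Put $g=|i_\alpha-i_\beta|$.

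\subsection{Cuts between different levels}
A \emph{process} is a derivation whose conclusions are $\wn$-formulas, originating in derelictions or weakenings, and each bearing a name. A \emph{datum} of type $B$ and level $i$ is the same, but with one further, unnamed conclusion $B^i$. Conclusions with the same name are tacitly contracted, and missing names are tacitly weakened.

We write $P\mid Q$ for the mix of two processes, and $K*M$ for the process obtained by cutting two data of dual types. We write $K\otimes M$, $\oc M$, $\wn M$ and $\S M$ for the data obtained by applying the corresponding rule to the unnamed conclusions, and $K\parr M$ for a mix followed by a par. Every datum can be promoted, because its context consists of $\wn$-formulas. Disregarding levels, cut-elimination gives
\begin{equation}
\label{eq:Cuts}
\begin{gathered}
(K\parr K')*(M\otimes M')=(K*M)\mid(K'*M'),\\
\wn K*\oc M=K*M,\qquad\S K*\S M=K*M .
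\end{gathered}
\end{equation}
We write $P\sqsupseteq Q$ if $P=Q\mid Q'$ in \MELL\ for some process $Q'$. This is a preorder, compatible with mix.

The next lemma cuts $\pi$ against a test built from its conclusion. Tests on cut-free nets were used by \citet{BMT} to recognize the proofs of \Lev; here the test is used to compute with the violation.

\begin{lem}
\label{lemma:Cast}
For any two dual types and any two levels differing by $g$, there is a derived rule of $\mLev[\pi]$ which turns data $K,M$ of these types and levels into a process $K\circledast M$. As an operation on proof nets, applied to data of these types regardless of their levels, it satisfies $K\circledast M\sqsupseteq K*M$.
\end{lem}
\begin{pf}
Exchanging $K$ and $M$ if necessary, we may suppose that for some $h$, the datum $K$ has type $B^\perp$ and level $h+i_\alpha+2$, and $M$ has type $B$ and level $h+i_\beta+2$. Let $\theta$ send every variable to $\oc\wn B$. Both $\oc\wn B$ and its dual $\wn\oc B^\perp$ are derivable at every level, from the daimon by weakening and, for the former, promotion.

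For each occurrence $C$ of a subformula under $i$ modalities in $A$, we define a datum $T_C$ of type $(C\theta)^\perp$ and level $h+i$. Let $T_\alpha=\wn\oc K$ and $T_\beta=\oc\wn M$. For the other occurrences of atoms, use the derivations just mentioned. Then put
\begin{gather*}
T_{C\otimes C'}=T_C\parr T_{C'},\qquad T_{C\parr C'}=T_C\otimes T_{C'},\\
T_{\oc C}=\wn T_C,\qquad T_{\wn C}=\oc T_C,\qquad T_{\S C}=\S T_C .
\end{gather*}
We define $K\circledast M$ as the cut of the axiom $\vdash(A\theta)^h$ with $T_A$.

Take a subderivation of a cut-free derivation of $\pi$, apply $\theta$, and cut each conclusion $C\theta$ with $T_C$. We claim that the result is equal to the mix of the processes $T_{\alpha'}*T_{\beta'}$, one for each axiom of the subderivation, where $\alpha',\beta'$ are the occurrences that this axiom joins. The proof is by induction. For an axiom, a mix or a daimon the claim is clear. For a multiplicative or modal rule, eliminating the cut on the principal formula, as in (\ref{eq:Cuts}), leaves the premises cut with their own tests. For a contraction or a weakening on $\wn C$, the box $T_{\wn C}$ is duplicated or erased, with the same effect.

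It follows that $K\circledast M\sqsupseteq T_\alpha*T_\beta=\wn\oc K*\oc\wn M=K*M$.
\end{pf}

This rule only produces processes, so it cannot return a result on an unnamed conclusion. That is no obstacle to programs in continuation-passing style.

\subsection{Simulating system F}
Consider the following types, operands and commands, where $r\geq1$:
\begin{align*}
B&::=X\mid\neg(B_1,\ldots,B_r)\mid\forall X.B,\\
V,W&::=x\mid\lambda(x_1,\ldots,x_r).Q\mid\Lambda X.V\mid VB,\\
Q&::=\cb o\mid\cb s\,Q\mid V(W_1,\ldots,W_r).
\end{align*}
We type and reduce them as a fragment of system~F. Commands have a fixed type $O$, the type $\neg(B_1,\ldots,B_r)$ stands for $B_1\to\cdots\to B_r\to O$, and $\cb o:O$ and $\cb s:O\to O$ are constants. The normal form of a closed command is $\cb s^m\cb o$ for some $m$.

\begin{lem}
\label{lemma:CPS}
Let $f:\mathbb N\to\mathbb N$ be provably total in \PA. There are a type $B$, a closed operand $Z_0:B$, and an operand $S:B$ and a command $Q$ with the single free variable $x:B$, with the following property. If $Z_{n+1}=S[Z_n/x]$, then the normal form of $Q[Z_n/x]$ is $\cb s^{f(n)}\cb o$.
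\end{lem}
\begin{pf}
By Girard's representation theorem, $f$ is computed on Church numerals by a closed term $F$ of system~F \citep[Ch.~15]{GLT}. We use the call-by-name continuation-passing translation \citep{HarperLillibridge}. On types it is given by $C^c=\neg\neg C^v$, where $X^v=X$, $(C\to C')^v=\neg(C^c,\neg C'^v)$ and $(\forall X.C)^v=\forall X.C^c$. On terms, $x^c=x$ and
\begin{align*}
(\lambda x.M)^c&=\lambda k.k(\lambda(x,k').M^c(k')),&
(MN)^c&=\lambda k.M^c(\lambda y.y(N^c,k)),\\
(\Lambda X.M)^c&=\lambda k.k(\Lambda X.M^c),&
(MC)^c&=\lambda k.M^c(\lambda y.(y\,C^v)(k)).
\end{align*}
The translation preserves typing, commutes with substitution, and sends $\beta$-equal terms to $\beta\eta$-equal terms.

Let $Z_0$ and $S$ be the translations of zero and of the successor of $x$. Take variables $u:X\to X$ and $w:X$. Let $Q$ be $(F\,x\,X\,u\,w)^c(\lambda y.\cb o)$ with the substitutions
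\[u:=\lambda k.k(\lambda(y,k').\cb s(y(k'))),\qquad w:=\lambda k.\cb o .\]
Under these substitutions $(uM)^c(V)=\cb s(M^c(V))$ and $w^c(V)=\cb o$. Since $F$ applied to the numeral $n$ and to $X,u,w$ is equal to $u^{f(n)}w$, the command $Q[Z_n/x]$ is $\beta\eta$-equal to $\cb s^{f(n)}\cb o$. By the Church--Rosser property this is its normal form.
\end{pf}

We now translate this fragment into $\mLev[\pi]$. For a datum $M$ of level $i$, let $[M]=\oc\S^{g-1}M$, which has level $i-g$. Let $[\vec M]=[M_1]\otimes\cdots\otimes[M_r]$. The \emph{variable} $x$ of type $B$ and level $i$ is the datum obtained from the axiom $\vdash B^{\perp i},B^i$ by $g-1$ paragraph rules and a dereliction on $B^\perp$. The resulting conclusion $(\wn\S^{g-1}B^\perp)^{i-g}$ is named $x$.

If $\vec x$ are variables of level $i$ and $P$ is a process, $(\vec x)P$ is the datum of level $i-g$ whose unnamed conclusion is the par of the conclusions named $\vec x$. Disregarding levels, multiplicative, exponential, paragraph and axiom steps give
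\begin{equation}
\label{eq:Beta}
(\vec x)P*[\vec M]=P[\vec M/\vec x],
\end{equation}
where on the right each occurrence of a variable $x_j$ is replaced with a copy of $M_j$.

Let $Y$ be a fresh propositional variable. The \emph{tick} $\tau$ is the process consisting of an axiom, a par and a dereliction, with conclusion $\wn(Y^\perp\parr Y)$ at level $-g-1$. This conclusion has a reserved name.

The translation $B^\dagger$ of types commutes with variables and $\forall$, and
\[\neg(B_1,\ldots,B_r)^\dagger=\wn\S^{g-1}(B_1^\dagger)^\perp\parr\cdots\parr\wn\S^{g-1}(B_r^\dagger)^\perp .\]
Commands become processes, and operands of type $B$ become data of type $B^\dagger$ \emph{and level $0$}. The datum $x^\dagger$ is the variable $x$ of level $0$. Type abstraction is translated by the $\forall$ rule, and type application by a cut with an axiom followed by the $\exists$ rule. Finally, $\cb o^\dagger$ is the daimon, and
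\begin{align*}
(\cb s\,Q)^\dagger&=\tau\mid Q^\dagger,\\
(V(\vec W))^\dagger&=V^\dagger\circledast[\vec W^\dagger],\\
(\lambda(\vec x).Q)^\dagger&=(\vec y)\big((\vec x)Q^\dagger\circledast[\vec y]\big),
\end{align*}
where $\vec y$ are fresh variables of level $g$. In the second line the two data have levels $0$ and $-g$. In the third they have levels $-g$ and $0$, and the result has level $0$. So the translation lands in $\mLev[\pi]$. It commutes with the substitution of operands and of types.

\begin{lem}
\label{lemma:Sim}
If a closed command $Q$ has normal form $\cb s^m\cb o$, then $Q^\dagger\sqsupseteq\tau\mid\cdots\mid\tau$, with $m$ ticks.
\end{lem}
\begin{pf}
We use induction on the length of the longest reduction of $Q$, and then on its size. The cases $\cb o$ and $\cb s\,Q'$ are immediate. Let $Q=V(\vec W)$. The closed operand $V$ reduces to some $\lambda(\vec x).Q'$ by contracting type applications, and these steps are equalities in the translation. Using Lemma~\ref{lemma:Cast} and (\ref{eq:Beta}) twice each, we get
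\begin{align*}
Q^\dagger&\sqsupseteq(\vec y)\big((\vec x)Q'^\dagger\circledast[\vec y]\big)*[\vec W^\dagger]
=(\vec x)Q'^\dagger\circledast[\vec W^\dagger]\\
&\sqsupseteq(\vec x)Q'^\dagger*[\vec W^\dagger]=(Q'[\vec W/\vec x])^\dagger .
\end{align*}
The induction hypothesis applies to $Q'[\vec W/\vec x]$.
\end{pf}

Let $\mathbf N=\forall X.\oc(X\lol X)\lol\oc(X\lol X)$. If $\varphi$ has a conclusion $\mathbf N^\perp$, we write $\varphi(\num n)$ for its cut with the $n$-th Church numeral of type $\mathbf N$.

\begin{thm}[Maximality of \mLev]
\label{th:Max}
Let $\pi$ be a cut-free, quantifier-free proof net with atomic axioms which is not in \mLev. For every function $f$ provably total in \PA, there is a proper derivation $\varphi$ of $\mLev[\pi]$, with conclusions $\mathbf N^\perp$ and $\wn(Y^\perp\parr Y)$, such that for all $n$ the cut-free form of $\varphi(\num n)$ has at least $f(n)$ links.
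\end{thm}
\begin{pf}
Take $B,Z_0,S,Q$ from Lemma~\ref{lemma:CPS}, and let $I=\oc\S^{g-1}B^\dagger$. The datum $[S^\dagger]$ has type $I$, and its conclusion named $x$ is $I^\perp$; both are at level $-g$. A par and a promotion turn it into a datum $M$ of type $\oc(I\lol I)$ and level $-g-1$. The datum $K=\wn([Z_0^\dagger]\otimes(x)Q^\dagger)$ has the dual type and the same level. Let $\varphi$ be $M\otimes K$ followed by an $\exists$ rule with witness $I$. Its conclusions are $\mathbf N^\perp$ and that of the ticks, both at level $-g-1$, so $\varphi$ is proper.

Cutting $\varphi$ with $\num n$ places $n$ copies of $[S^\dagger]$ in sequence between $[Z_0^\dagger]$ and $(x)Q^\dagger$. By (\ref{eq:Beta}), which holds in the same way for substitution into a datum,
\[\varphi(\num n)=(x)Q^\dagger*[Z_n^\dagger]=(Q[Z_n/x])^\dagger .\]
By Lemma~\ref{lemma:Sim}, this is equal to the mix of $f(n)$ ticks with some process. The ticks take part in no cut, so they all appear in the cut-free form.
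\end{pf}

In \mLev\ itself the size of the cut-free form of $\varphi(\num n)$ is elementary in $n$ \citep{BaillotMazza}. Hence no extension of \mLev\ by propositional principles has an intermediate growth rate, such as that of primitive recursion or of G\"odel's system~T.

\section{Concluding Remarks and Further Work}
\label{sect:Conclusions}
Levels were introduced as a means of proving an elementary bound. We have seen that the bound in turn determines them: among the principles which may be added to elementary logic, the stratified ones are exactly those which preserve its complexity.

\paragraph*{Intensionality.} Theorem~\ref{th:Characterization} sets a limit to the search for more expressive elementary logics. To accept a principle outside \Lev, such a logic must give up a rule of elementary affine logic, as soft linear logic does with contraction \citep{Lafont}, or restrict composition, for instance by types with labeled modalities \citep{Perrinel}. Our results do not say whether the additional proofs of \Lev\ include useful algorithms.

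\paragraph*{The role of the hypotheses.} When the base is elementary logic, we have proved necessity for intuitionistic principles and untyped composition. We make no claim about typed or classical extensions of \ELL\ which do not contain \Lev. When the base is \Lev, Theorem~\ref{th:Max} needs neither restriction. In both cases principles are propositional. Some such condition is needed, since a proof of $\exists X.X$ may hide an arbitrary subproof to which no context can supply data.

\paragraph*{Beyond primitive recursion.} We have met two ways of extending elementary logic while keeping untyped normalization, namely levels and density. It is natural to ask for a classification of all normalizing extensions. In particular, we do not know whether there is a finite set $\cP$ of principles such that $\sysE[\cP]$ is normalizing and represents Ackermann's function. Such a set would give a still stronger naive set theory.

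\paragraph*{Polynomial time.} The polynomial system of Baillot and Mazza adds to stratification some conditions on the auxiliary ports of boxes. Our contexts use boxes with several free variables, so they are not available in light linear logic. Describing the maximal polytime extensions of that system remains open.

\begin{thebibliography}{99}

\bibitem[Baillot and Mazza(2010)]{BaillotMazza}
Baillot, P. and Mazza, D. (2010). Linear logic by levels and bounded time complexity. \emph{Theoretical Computer Science}, 411(2):470--503. arXiv:0801.1253.

\bibitem[Berger and Schwichtenberg(1991)]{BergerSchwichtenberg}
Berger, U. and Schwichtenberg, H. (1991). An inverse of the evaluation functional for typed $\lambda$-calculus. In \emph{Proceedings of LICS 1991}, pages 203--211.

\bibitem[B\"ohm(1968)]{Bohm}
B\"ohm, C. (1968). Alcune propriet\`a delle forme $\beta$-$\eta$-normali nel $\lambda$-K-calcolo. \emph{Pubblicazioni dell'Istituto per le Applicazioni del Calcolo}, 696.

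\bibitem[Boudes et~al.(2015)]{BMT}
Boudes, P., Mazza, D., and Tortora de Falco, L. (2015). An abstract approach to stratification in linear logic. \emph{Information and Computation}, 241:32--61. arXiv:1206.6504.

\bibitem[Dal Lago et~al.(2009)]{DLRV}
Dal Lago, U., Roversi, L., and Vercelli, L. (2009). Taming modal impredicativity: superlazy reduction. In \emph{Proceedings of LFCS 2009}. arXiv:0810.2891.

\bibitem[Danos and Joinet(2003)]{DanosJoinet}
Danos, V. and Joinet, J.-B. (2003). Linear logic and elementary time. \emph{Information and Computation}, 183(1):123--137.

\bibitem[Davies and Pfenning(2001)]{DaviesPfenning}
Davies, R. and Pfenning, F. (2001). A modal analysis of staged computation. \emph{Journal of the ACM}, 48(3):555--604.

\bibitem[Girard(1987)]{Girard87}
Girard, J.-Y. (1987). Linear logic. \emph{Theoretical Computer Science}, 50:1--102.

\bibitem[Girard(1998)]{Girard98}
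Girard, J.-Y. (1998). Light linear logic. \emph{Information and Computation}, 143(2):175--204.

\bibitem[Girard et~al.(1989)]{GLT}
Girard, J.-Y., Lafont, Y., and Taylor, P. (1989). \emph{Proofs and Types}. Cambridge University Press.

\bibitem[Harper and Lillibridge(1993)]{HarperLillibridge}
Harper, R. and Lillibridge, M. (1993). Explicit polymorphism and CPS conversion. In \emph{Proceedings of POPL 1993}, pages 206--219.

\bibitem[Klop et~al.(1993)]{KOR}
Klop, J.~W., van Oostrom, V., and van Raamsdonk, F. (1993). Combinatory reduction systems: introduction and survey. \emph{Theoretical Computer Science}, 121:279--308.

\bibitem[Lafont(2004)]{Lafont}
Lafont, Y. (2004). Soft linear logic and polynomial time. \emph{Theoretical Computer Science}, 318:163--180.

\bibitem[Pagani and Tortora de Falco(2010)]{PaganiTortora}
Pagani, M. and Tortora de Falco, L. (2010). Strong normalization property for second order linear logic. \emph{Theoretical Computer Science}, 411(2):410--444.

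\bibitem[Perrinel(2017)]{Perrinel}
Perrinel, M. (2017). Paths-based criteria and application to linear logic subsystems characterizing polynomial time. arXiv:1701.01413.

\bibitem[Roversi and Vercelli(2010)]{RoversiVercelli}
Roversi, L. and Vercelli, L. (2010). A local criterion for polynomial-time stratified computations. In \emph{Foundational and Practical Aspects of Resource Analysis (FOPARA 2009)}. Springer.

\bibitem[Terui(2004)]{Terui04}
Terui, K. (2004). Light affine set theory: a naive set theory of polynomial time. \emph{Studia Logica}, 77(1):9--40.

\end{thebibliography}

\end{document}
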